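# Nonadiabatic Geometric Phase and Hannay Angle in Nonlinear Systems: A Level Velocity Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relation between the geometric phase and the nonadiabatic Hannay angle is extended from the harmonic oscillator to nonintegrable driven systems with any number of degrees of freedom. The phases of exact cyclic states attached to a Diophantine torus or an elliptic orbit are obtained to all orders in $\hbar$, for all driving periods outside a set of measure $\hbar^N$, with $N$ arbitrary. Such states are shown to exist for Duffing and Kerr oscillators at any driving strength, and in any dimension when the drive acts in a bounded region. An example shows that exceptional parameters cannot be avoided.

---

Berry's phase [1] and Hannay's angle [2] are the quantum and the classical record of a slow cycle of parameters. In integrable systems they are linked by the semiclassical rule $\Theta=-\partial\gamma/\partial n$ [3,4]. For one degree of freedom the classical side has recently been expanded to all orders in the slowness [5]. Neither quantity needs slowness for its definition. Aharonov and Anandan [6] attached a geometric phase to every cyclic state, and Berry and Hannay [7] attached an angle to every cycled torus. The nonadiabatic phases of Floquet states are again under active study [8].

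At finite driving frequency the rule is understood for linear systems. Ge and Child [9] treated a Gaussian state of the generalized harmonic oscillator. Liu, Hu and Li [10] obtained $\gamma_n=-(n+\frac12)\Theta$ for its excited Floquet states, and later treatments also concern quadratic Hamiltonians [11]. For a nonlinear oscillator a similar correspondence has been suggested on numerical grounds [12]. Torus quantization [13,14] supplies approximate cyclic states, or quasimodes, but these do not determine the phases of exact ones. The quasi-energy spectrum is typically dense, with avoided crossings on all scales [15], and it may be continuous. A small admixture of a distant state changes the geometric phase by the weight of that state times a factor of order $1/\hbar$. In autonomous problems, variation of a parameter has been used to pass from quasimodes to eigenfunctions [16], and we borrow this idea. We know of no proof of the rule for exact cyclic states of a nonintegrable system.

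In this letter we give such a proof. Near an elliptic periodic orbit the result reads

$$\gamma_n=\frac1\hbar\oint p\cdot dq-\sum_{j=1}^d\Big(n_j+\frac12\Big)\Theta_j+O(\hbar).\tag{1}$$

We obtain all higher orders, and the corresponding formula on KAM tori. The drive need not be weak, slow or fast. The key step is to show that, for most periods, two states with almost the same quasi-energy have almost the same level velocity. We therefore never need to know whether an exact state is localized on the torus.

We take the phase $\theta=\omega t$ of the drive as time and put $\tau=1/\omega$. Let $H(\theta,x)$, with $x=(q,p)\in\mathbb R^{2d}$, be real, smooth and $2\pi$-periodic in $\theta$. A hat denotes Weyl quantization, and $c,C$ denote positive constants independent of $\hbar$. We assume that, after addition of a constant, $H$ is *confining*:

$$H\ge cg,\qquad |\partial_\theta^k\partial_x^\alpha H|\le C_{k\alpha}\,g .\tag{2}$$

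Here $g$ is a weight with $g(x)\ge(1+|x|)^c$ and $g(x)\le C(1+|x-y|)^Cg(y)$. A constant changes no geometric phase, so we may suppose $\hat H\ge1$. Put $\Lambda=\hat H(0)$ and $\|\psi\|_s=\|\Lambda^s\psi\|$. For small $\hbar$ the Weyl calculus [17] gives

$$c\Lambda\le\hat H(\theta)\le C\Lambda,\qquad \|\hat H\psi\|_s\le C_s\|\psi\|_{s+1},\qquad \mathrm{Tr}\,\Lambda^{1-2r}\le C\hbar^{-d},\tag{3}$$

for all integers $s$ and a fixed large integer $r$. The propagator $U(\theta,\theta')$ of $\tau\hat H$ exists and preserves the domains of the powers of $\Lambda$.

We work in the space of periodic functions $v(\theta)\in L^2(\mathbb R^d)$, with measure $d\theta/2\pi$. The Floquet Hamiltonian [18] and its group are

$$K=\hat\sigma+\tau\hat H,\quad \hat\sigma=-i\hbar\partial_\theta,\qquad (e^{-itK}v)(\theta)=U(\theta,\theta-\hbar t)\,v(\theta-\hbar t).\tag{4}$$

A unit eigenvector, $K\Phi=\lambda\Phi$, gives the cyclic solution $e^{-i\lambda\theta/\hbar}\Phi(\theta)$, and we call $\Phi$ a *cyclic state*. Write $E(v)=\langle v,\hat Hv\rangle$, understood as a closed quadratic form. The total phase minus the dynamical phase is

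$$\gamma(\Phi)=\frac{2\pi}{\hbar}\big[\tau E(\Phi)-\lambda\big].\tag{5}$$

Since $\partial_\tau K=\hat H$, the mean energy $E$ is the velocity of the level $\lambda$ [19].

To compare velocities we introduce the norm

$$\|v\|_*^2=\|W^{-1}v\|^2=\|v\|_{r+1}^2+\|\hat\sigma v\|_r^2,\qquad W=\Lambda^{-r}(\Lambda^2+\hat\sigma^2)^{-1/2}.\tag{6}$$

We call $v$ an *$\epsilon$-quasimode at $\lambda$* if

$$\|v\|\le1,\qquad\|(K-\lambda)v\|\le\epsilon,\qquad\|v\|_*\le\epsilon^{-1/64}.\tag{7}$$

None of the small exponents below is optimized.

*Lemma. Fix $N$ and put $M_0=4(N+2d+3)$. For small $\hbar$ there is a set $\mathcal B_\hbar$ of values of $\tau$, of Lebesgue measure at most $\hbar^N$, with the following property. If $\tau\notin\mathcal B_\hbar$ and $\epsilon\le\hbar^{M_0}$ is a power of $1/2$, then any two $\epsilon$-quasimodes $v,w$ at a common $\lambda$ satisfy*

$$\big|\,\|w\|^2E(v)-\|v\|^2E(w)\big|\le C\epsilon^{1/16}.\tag{8}$$

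To prove this we take two copies of the system, which eliminates $\lambda$. Let

$$A(\tau)=(W\otimes W)(K\otimes1-1\otimes K)(W\otimes W)=A_0+\tau A_1 .$$

By (3), the squared Hilbert–Schmidt norm of $W\Lambda^{1/2}$ is at most $C\hbar^{-d}\sum_{k\in\mathbb Z}(1+\hbar^2k^2)^{-1}\le C\hbar^{-d-1}$. Hence $\|A_1\|\le C$, and the trace norm of $A_1$ is at most $C\hbar^{-2d-2}$. The operator $A(\tau)$ is self-adjoint and compact.

Put $\delta=\epsilon^{1/2}$ and $F(\tau)=\mathrm{Tr}\,[A_1\arctan(A(\tau)/\delta)]$. Write the arctangent as a contour integral and differentiate the resolvent. In an eigenbasis of $A(\tau)$, with eigenvalues $a_i$, this gives

$$F'(\tau)=\sum_{i,j}\frac{\arctan(a_i/\delta)-\arctan(a_j/\delta)}{a_i-a_j}\,|(A_1)_{ij}|^2\ \ge\ \frac{\|P_\delta A_1P_\delta\|^2}{2\delta}.\tag{9}$$

The quotient is a derivative when $a_i=a_j$, and $P_\delta$ is the spectral projection of $A(\tau)$ on $[-\delta,\delta]$. Thus $F$ increases, while $|F|\le C\hbar^{-2d-2}$. The set where $F'>\epsilon^{-1/4}$ therefore has measure at most $C\hbar^{-2d-2}\epsilon^{1/4}$. Let $\mathcal B_\hbar$ be the union of these sets over the allowed $\epsilon$. Its measure is at most $C\hbar^{N+1}\le\hbar^N$, and outside it $\|P_\delta A_1P_\delta\|\le\sqrt2\,\epsilon^{1/8}$.

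Now take $\xi=W^{-1}v\otimes W^{-1}w$. By (7), $\|\xi\|\le\epsilon^{-1/32}$ and $\|A\xi\|\le2\epsilon$, so $\|(1-P_\delta)\xi\|\le2\epsilon^{1/2}$. The left side of (8) equals

$$|\langle\xi,A_1\xi\rangle|\le\|P_\delta A_1P_\delta\|\,\|\xi\|^2+2\|A_1\|\,\|\xi\|\,\|(1-P_\delta)\xi\|\le C\epsilon^{1/16}.$$

This proves the lemma.

Next we describe the classical motion. We fix $\tau$, on which constants may now depend, and an invariant set $\mathcal T$ of one of two kinds.

- A *Diophantine torus* is a smooth periodic family of embeddings $X(\theta,\cdot)$ of the $d$-torus such that $X(\theta,\varphi+\nu\theta)$ solves the equations of motion, with $|k\cdot\nu+l|\ge c|k|^{-C}$ for all $k\in\mathbb Z^d\setminus\{0\}$ and $l\in\mathbb Z$.
- An *elliptic orbit* is a $2\pi$-periodic solution with multipliers $e^{\pm2\pi i\nu_j}$, where $1,\nu_1,\dots,\nu_d$ are rationally independent.

The motion elsewhere is arbitrary. A Diophantine torus is Lagrangian, since on it the symplectic form is exact and, by invariance, has constant coefficients. In both cases Birkhoff's construction gives $\theta$-periodic canonical coordinates $(I,\varphi)$ near $\mathcal T=\{I=I_0\}$ in which

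$$p\cdot dq-\tau H\,d\theta=I\cdot d\varphi-[h(I)+R]\,d\theta+dS .\tag{10}$$

Here $S$ is single valued, $\partial_Ih(I_0)=\nu$, and $R$ vanishes to infinite order on $\mathcal T$. For an orbit, $I_0=0$ and $(I,\varphi)$ are polar coordinates. In that case we shift $\nu_1$ by an integer so that the linear part of the coordinate change is a contractible loop of symplectic matrices.

With a bar denoting the average over $\varphi$ and $\theta$, we define

$$\Gamma(I)=2\pi\,\overline{p\cdot\partial_\theta q},\qquad \Theta_j(I)=-\frac{\partial\Gamma}{\partial I_j}.\tag{11}$$

The $d\theta$ component of (10) gives $\Theta=2\pi\,\partial_I(h-\tau\overline H)$, to all orders at $I_0$. This is the total angle minus the dynamical angle, that is, the nonadiabatic Hannay angle of [7,10].

We now construct the quasimodes, following [14]. By (10), setting $\sigma=J+h+R-\tau H$ defines an exact canonical map $\kappa:(\theta,J,\varphi,I)\mapsto(\theta,\sigma,q,p)$ with

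$$(\sigma+\tau H)\circ\kappa=J+h(I)+R,\qquad\overline{\sigma\circ\kappa}=J-\Gamma(I)/2\pi .\tag{12}$$

We use the following known quantization of $\kappa$. There is an operator $\mathcal U$ that is unitary, up to $O(\hbar^\infty)$, on states concentrated near $I=I_0$, $J=0$. For every Weyl operator $\hat a$, the symbol of $\mathcal U^*\hat a\,\mathcal U$ in that region is $a\circ\kappa+\hbar^2a_2+\hbar^3a_3+\cdots$, with no term of order $\hbar$.

For a torus this is Theorem 2.4 of [20]. It is written there for analytic maps, but the absence of the $\hbar$ term depends only on the leading amplitude and holds equally for smooth maps. The operator acts on functions with Maslov-shifted periodicity, among them the plane waves

$$e_n=e^{i(I_n\cdot\varphi+J_0\theta)/\hbar},\qquad I_n=\hbar(n+\alpha/4),\quad J_0=\hbar\alpha_0/4,\quad n\in\mathbb Z^d .$$

Here $\alpha$ and $\alpha_0$ are the Maslov indices of the $\varphi$ cycles and of the $\theta$ cycle. They are even, because a torus is orientable.

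For an orbit, $\mathcal U$ is the product of a scalar phase, a phase space translation, a periodic family of metaplectic operators, and the quantized flow of a compactly supported Hamiltonian vanishing to third order. The property follows from Egorov's theorem in Weyl quantization. In this case $e_n$ is the Hermite function with $n_j\ge0$, and $\alpha_j=2$, $\alpha_0=0$.

Conjugation by $\exp(i\hbar^{j-1}\hat G_j)$, $j\ge2$, changes the $\hbar^j$ term of the symbol of $\mathcal U^*K\mathcal U$ by the Poisson bracket of $G_j$ with the leading term. The nonresonance conditions allow us to invert $\partial_\theta+\nu\cdot\partial_\varphi$ on Taylor coefficients of zero mean. We can thus remove the dependence on $(\theta,\varphi)$ from every term, to infinite order at $I=I_0$, $J=0$. These conjugations change other symbols only by $O(\hbar^2)$. We sum them asymptotically and absorb them in $\mathcal U$.

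Fix $0<b<1$ and restrict $n$ by $|I_n-I_0|\le\hbar^b$. A symbol vanishing to infinite order then acts on $e_n$ as $O(\hbar^\infty)$, and $e_n$ is an eigenvector of the remaining normal form. The normalized states $u_n=\mathcal Ue_n$ therefore satisfy, uniformly in $n$,

$$\|(K-\mu_n)u_n\|=O(\hbar^\infty),\qquad\|u_n\|_*+|\mu_n|\le C,\tag{13}$$

with real $\mu_n$. The expectation of a Weyl operator in $e_n$ is the average of its symbol at $(I_n,J_0)$. This is exact for plane waves, and holds for Hermite functions up to a series starting with $\hbar^2$. By (12) and (13),

$$\frac{2\pi}\hbar\big[\tau E(u_n)-\mu_n\big]\sim-\frac{2\pi}\hbar\langle u_n,\hat\sigma u_n\rangle\sim\frac{\Gamma(I_n)}\hbar-\frac\pi2\alpha_0+\sum_{j\ge1}\hbar^j\Gamma_j(I_n),\tag{14}$$

with smooth functions $\Gamma_j$.

It remains to transfer (14) to exact cyclic states. Let $\tau\notin\mathcal B_\hbar$, fix an integer $M\ge1$, and write $u=u_n$, $\mu=\mu_n$. Let $\epsilon_0$ be the largest power of $1/2$ not exceeding $\hbar^{\max(M_0,300M)}$. By (5) and (14) it suffices to prove

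$$|\lambda-\mu|+|E(\Phi)-E(u)|\le C\epsilon_0^{1/16}.\tag{15}$$

Suppose first that $|\langle\Phi,u\rangle|\ge\hbar^M$ and $\|\Phi\|_{r+1}\le\hbar^{-M}$. Then $\lambda-\mu=O(\hbar^\infty)$ by (13), and $\|\Phi\|_*\le C\hbar^{-M}$ by the eigenvalue equation. Both $\Phi$ and $u$ are $\epsilon_0$-quasimodes at $\lambda$, so (8) gives (15).

To remove the bound on $\|\Phi\|_{r+1}$, and to show that cyclic states exist, we use one more property, which we verify later for two classes of systems. We say that the system *heats slowly* if, for each integer $s\ge1$ and all small $\hbar$,

$$\|U(\theta,\theta')\psi\|_s\le C_s\hbar^{-1}(1+|\theta-\theta'|)\,\|\psi\|_s .\tag{16}$$

The idea that slow transport can force the existence of eigenvectors is familiar from random operators [21]. Interpolation with $s=0$ reduces the growth in (16) to an arbitrarily small power. Moreover $\|v\|_*$ is equivalent to $\|v\|_{r+1}+\|Kv\|_r$, and $K$ commutes with its group. Hence (4) gives

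$$\|e^{-itK}v\|_*\le CL^{1/2000}\|v\|_*\qquad(|t|\le L,\ \ L\ge1/\hbar).\tag{17}$$

We shall use the time average

$$Y_{L,\lambda}=\frac1{2L}\int_{-L}^Le^{-it(K-\lambda)}dt=\frac{\sin L(K-\lambda)}{L(K-\lambda)}.\tag{18}$$

It obeys the bound (17), together with $\|Y_{L,\lambda}\|\le1$ and $\|(K-\lambda)Y_{L,\lambda}\|\le1/L$.

Put $\epsilon_k=2^{-k}\epsilon_0$ and $L_k=\epsilon_k^{-4}$ for $k\ge0$, and let $m$ be the spectral measure of $K$ in the state $u$. For each $k$, divide the real line into intervals $\Delta_j$ of length $\pi/L_k$ centered at $\lambda_j=\pi j/L_k$. The vectors $y_j=Y_{L_k,\lambda_j}u$ are the Fourier coefficients of $e^{-itK}u$ on $[-L_k,L_k]$. Parseval's identity with (17), and the last expression in (18), give

$$\sum_j\|y_j\|_*^2\le C\epsilon_k^{-1/250},\qquad\|y_j\|^2\ge\frac4{\pi^2}\,m(\Delta_j).$$

Discard $\Delta_j$ if $m(\Delta_j)<\epsilon_k^5$ or $m(\Delta_j)<\epsilon_k^{1/50}\|y_j\|_*^2$. At most $L_k$ intervals meet the window $|\lambda-\mu|\le\epsilon_0/2$. The discarded ones among them thus have total mass at most $C\epsilon_k^{1/100}$. Let $\Sigma$ be the part of the window that survives for every $k$. Summing over $k$ and using (13), we find

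$$1-m(\Sigma)\le C\epsilon_0^{1/100}<\hbar^{2M}.\tag{19}$$

Take $\lambda\in\Sigma$. For each $k$ let $v_k=y_j/\|y_j\|$, where $\Delta_j$ contains $\lambda$. Then

$$\|(K-\lambda)v_k\|\le C\epsilon_k^{3/2},\qquad\|v_k\|_*\le C\epsilon_k^{-1/100}.$$

So $v_k$ and $v_{k+1}$ are both $\epsilon_k$-quasimodes at $\lambda$, and $u$ is an $\epsilon_0$-quasimode there. By (8), the numbers $E(v_k)$ converge to a limit $E_\infty$ with $|E_\infty-E(u)|\le C\epsilon_0^{1/16}$. In particular $\|v_k\|_{1/2}$ is bounded, and so is $\|\hat\sigma v_k\|_{-1}=\|(K-\tau\hat H)v_k\|_{-1}$. Since $\Lambda$ and $-i\partial_\theta$ have compact resolvents on their respective factors, a subsequence of $v_k$ converges in norm. Its limit is a unit eigenvector. Thus every point of $\Sigma$ is an eigenvalue.

We claim that *every* unit eigenvector $\Phi$ with eigenvalue $\lambda\in\Sigma$ has $E(\Phi)=E_\infty$. Let $\beta=1/[100(r+1)]$, and let $\Pi_k$ project on $\Lambda\le\epsilon_k^{-\beta}$. From $\hat\sigma\Pi_k\Phi=\Pi_k(\lambda-\tau\hat H)\Phi$ and (3) we get $\|\Pi_k\Phi\|_*\le C\epsilon_k^{-1/100}$. Put $\Phi_k=Y_{L_k,\lambda}\Pi_k\Phi$. Since $Y_{L_k,\lambda}\Phi=\Phi$,

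$$\|(K-\lambda)\Phi_k\|\le\epsilon_k^4,\qquad\|\Phi_k\|_*\le C\epsilon_k^{-3/250},\qquad\|\Phi_k-\Phi\|\le\|(1-\Pi_k)\Phi\|\to0 .$$

Applying (8) to $\Phi_k$ and $v_k$ gives $E(\Phi_k)\to E_\infty$. By lower semicontinuity $E(\Phi)$ is finite, and hence $\|(1-\Pi_k)\Phi\|^2\le C\epsilon_k^\beta$. The difference $w_k=(\Phi_{k+1}-\Phi_k)/2$ is also an $\epsilon_k$-quasimode, so (8) yields

$$E(w_k)\le E(v_k)\|w_k\|^2+C\epsilon_k^{1/16}\le C\epsilon_k^\beta .$$

Therefore $\sum_kE(w_k)^{1/2}<\infty$, and $\Phi_k\to\Phi$ in the energy norm. This proves the claim, and with it (15).

By (19), any cyclic state with $|\langle\Phi,u\rangle|\ge\hbar^M$ has its eigenvalue in $\Sigma$. Also, $u$ lies within $\hbar^M$ of the span of the eigenvectors belonging to $\Sigma$. These have $\|\Phi\|_{1/2}+\|\hat\sigma\Phi\|_{-1}\le C$. Each thus has at least half its weight in a fixed subspace $\{\Lambda\le C_1,\ |\hat\sigma|\le C_2\}$, of dimension $O(\hbar^{-d-1})$. By Bessel's inequality there are only $O(\hbar^{-d-1})$ orthonormal ones. We have reached our main result.

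***Theorem.*** *Let $H$ be confining. Fix $N$, and let $\mathcal B_\hbar$ be the set of measure at most $\hbar^N$ given by the lemma. Fix $\tau>0$, a Diophantine torus or elliptic orbit, $b\in(0,1)$ and an integer $M\ge1$. The following holds for all small $\hbar$ with $\tau\notin\mathcal B_\hbar$, uniformly in $|I_n-I_0|\le\hbar^b$.*

*(i) Every cyclic state with $|\langle\Phi,u_n\rangle|\ge\hbar^M$ and $\|\Phi\|_{r+1}\le\hbar^{-M}$ has the geometric phase*

$$\gamma_n=\frac{\Gamma(I_n)}\hbar-\frac\pi2\alpha_0+\sum_{j=1}^{M-1}\hbar^j\Gamma_j(I_n)+O(\hbar^M).\tag{20}$$

*(ii) If the system heats slowly, the condition on $\|\Phi\|_{r+1}$ can be dropped. Moreover, $u_n$ lies within $\hbar^M$ of a superposition of $O(\hbar^{-d-1})$ cyclic states, all of which obey (20).*

In case (ii) some cyclic state has overlap at least $c\hbar^{(d+1)/2}$ with $u_n$. The set $\mathcal B_\hbar$ is the same for all tori and orbits. If $\hbar$ runs through a sequence with $\sum\hbar^N<\infty$, the Borel–Cantelli lemma shows that almost every $\tau$ avoids $\mathcal B_\hbar$ from some point on.

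Let $1_j$ be the $j$th unit vector. Subtracting (20) for neighboring quantum numbers, with $M\ge2$, gives the nonadiabatic form of Berry's rule,

$$\gamma_{n+1_j}-\gamma_n=-\Theta_j\big(I_n+\tfrac\hbar2 1_j\big)+O(\hbar^2).\tag{21}$$

For an orbit and fixed $n$, expanding $\Gamma$ at $I=0$ gives (1). If $H$ is a quadratic form and $\mathcal T$ is the origin, the construction is exact, with $\Gamma=-\Theta\cdot I$ and $\Gamma_j=0$. For $d=1$ this is the formula of Liu, Hu and Li [10].

We now verify slow heating, at every $\tau$, for two classes of confining systems. In the first, $d$ is arbitrary and $\partial_\theta H$ has compact support in phase space. Then $\Lambda^s(\hat H(\theta)-\Lambda)$ is uniformly bounded, and Duhamel's formula gives (16).

In the second class $d=1$ and $H=H_0+V$. We give $q$ and $p$ positive rational degrees $\zeta$ and $1-\zeta$. The time-independent polynomial $H_0$ is homogeneous of degree $D>1$ and positive away from the origin. The polynomial $V$ has degree less than $D$ and arbitrary smooth periodic coefficients. Examples are the driven Duffing oscillator, with $H_0=p^2/2+q^4/4$, and the oscillator of [10] with a positive Kerr term $(q^2+p^2)^2$ added. At fixed $\hbar$, bounds of this kind are due to Bambusi, Grébert, Maspero and Robert [22]. We need uniformity in $\hbar$, so we carry out their normal form on symbols.

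Choose an integer $l>0$ with $l\zeta\in\mathbb Z$. Consider formal series whose terms are smooth for $x\ne0$, polynomial in $\hbar$, and homogeneous of degrees in $\mathbb Z/l$ decreasing to $-\infty$. The Moyal product acts on such series. The Moyal bracket $\{\,,\}_\hbar$ preserves reality, lowers the total degree by at least one, and has the Poisson bracket as its leading part. Solving degree by degree, we find a real, invertible, time-independent series $Z=H_0^{1/(lD)}+\cdots$ whose $lD$-th Moyal power is $H_0$. All Moyal powers $Z^j$ commute.

Suppose that $\sigma+\tau H$ has been brought to the form

$$\sigma+\tau H_0+\sum_{j<lD}z_j(\theta)Z^j+y+\cdots,$$

where $y$ is homogeneous of degree $e<D$ and the dots have lower degree. The level curves of $H_0$ are closed orbits, and the average of $y$ over them is $z(\theta)H_0^{e/D}$. Hence $\tau\{H_0,\chi\}=y-zH_0^{e/D}$ has a homogeneous solution $\chi$ of degree $e+1-D<1$. The automorphism $\exp\{\chi,\cdot\}_\hbar$ replaces $y$ by $zZ^{le}$, up to terms of degree less than $e$. In particular $\{\chi,\sigma\}=\partial_\theta\chi$ is such a term, because $D>1$.

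After finitely many steps we have an automorphism $\Psi$ for which the remainder has degree at most $1-2sD$. The series $\Psi^{-1}(Z^{2slD})$ then has leading term $H_0^{2s}$, and its bracket with $\sigma+\tau H$ has degree at most zero. Drop its terms of degree below $-D$ and cut it off near the origin, obtaining a real symbol $\mathcal J$. Since $H$ is a polynomial, $\partial_\theta\mathcal J+\tau\{\mathcal J,H\}_\hbar$ is a finite sum, and it is bounded with all its derivatives. By the Calderón–Vaillancourt theorem, $|d\langle\psi,\hat{\mathcal J}\psi\rangle/d\theta|\le C\|\psi\|^2$ along solutions. By Gårding's inequality, $\hat{\mathcal J}+C$ lies between two positive multiples of $\Lambda^{2s}$ for small $\hbar$. Thus

$$\|U(\theta,\theta')\psi\|_s^2\le C\big(\|\psi\|_s^2+|\theta-\theta'|\,\|\psi\|^2\big),$$

which implies (16).

As an example we take the circularly driven Kerr oscillator

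$$H=\tfrac12\varrho^2+f(q\cos\theta-p\sin\theta),\qquad\varrho=\tfrac12(q^2+p^2),\qquad f>0,\quad 27f^2<8\omega^3 .\tag{22}$$

In the rotating coordinates $Q+iP=(q+ip)e^{i\theta}$, the motion in the time $t$ is generated by $G=\varrho^2/2+fQ-\omega\varrho$. This function has a local maximum $G_*$ at a point $(Q_*,0)$, with $f=(\omega-\varrho_*)Q_*$ and $\varrho_*=Q_*^2/2<\omega/3$. The Hessian has entries $-g_1,-g_2$, where $g_1=\omega-3\varrho_*$ and $g_2=\omega-\varrho_*$. The frequency is $\Omega=-\sqrt{g_1g_2}$. In the laboratory this point is an elliptic orbit with $\nu=1+\Omega/\omega$, which we take to be irrational.

Let $I$ be the action around the maximum, and let $\varphi$ be the conjugate angle increased by $\theta$. Then (11) gives $\Gamma=2\pi(\overline\varrho-I)$. We have $\overline\varrho=-\partial_\omega G$ at fixed $I$, and $d\varrho_*/d\omega=-2\varrho_*/g_1$. Therefore

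$$\Gamma(0)=2\pi\varrho_*,\qquad\Theta=2\pi\Big(1+\frac{d\Omega}{d\omega}\Big)=2\pi\Big(1-\frac{\omega\sqrt{g_1g_2}}{g_1^2}\Big),\tag{23}$$

and (1) reads $\gamma_n=2\pi\varrho_*/\hbar-(n+\frac12)\Theta+O(\hbar)$.

This result cannot be obtained by applying the harmonic formula to the oscillator linearized about the orbit. That oscillator has the angle $2\pi[1-(g_1+g_2)/(2\sqrt{g_1g_2})]$. For a weak drive this is about $-\pi(\varrho_*/\omega)^2$, whereas (23) is about $-8\pi\varrho_*/\omega$. The difference arises because the cubic terms displace the centers of the nearby tori by an amount of order $I$.

The same example shows that exceptions must be allowed. *For every small $\hbar_1$, as $\hbar$ ranges over $[\hbar_1/2,\hbar_1]$, the error in (1) takes every value modulo $2\pi$ on cyclic states whose weight on $u_0$ is at least $1/5$.* The cause is the multiphoton resonance studied in [23].

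To prove this, let $\hat n$ be the number operator. Each eigenvector $\chi$ of $\hat G$ gives a cyclic state $e^{-i\hat n\theta}\chi$, with $\gamma=2\pi\langle\chi,\hat n\chi\rangle$. In the number basis $\hat G$ is tridiagonal with nonzero off-diagonal entries. Its eigenvalues are therefore simple, and the $j$th eigenvector $\chi_j$ and its phase $\gamma$ depend continuously on $\hbar$. Let $v$ be the Gaussian ground state of the Hessian at the maximum. Then $\|(\hat G-\mu)v\|=O(\hbar^{3/2})$ with $\mu=G_*+\hbar\Omega/2$, and $u_0=e^{-i\hat n\theta}v+O(\hbar^{1/2})$ up to a constant phase.

In polar coordinates $(\rho,\vartheta)$ centered at the maximum,

$$G-G_*=\tfrac12\rho^2\big[(Q_*\cos\vartheta+\rho/2)^2-g_2\big],\qquad\varrho-\varrho_*=\rho\,(Q_*\cos\vartheta+\rho/2).$$

Since $Q_*^2<g_2$, the level $G=G_*$ consists of the maximum and the regular curve $\rho=2(\sqrt{g_2}-Q_*\cos\vartheta)$. This curve encloses the area $4\pi\omega$, and the time average $\varrho_1$ of $\varrho$ along it exceeds $\varrho_*$.

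We use three standard facts of one-dimensional semiclassical theory [17,24].

- The number of eigenvalues below $e$ is $[\mathrm{area}\{G\le e\}+o(1)]/2\pi\hbar$.
- For small $c$ there are at most two eigenvalues within $c\hbar$ of $\mu$, one for each component of the level set.
- An eigenvector with eigenvalue $\mu+o(\hbar)$ is, up to $o(1)$, a multiple of $v$ plus a vector distributed along the curve according to the time spent.

Put $\eta_j=|\langle v,\chi_j\rangle|^2$. Whenever $\eta_j\ge1/4$, the eigenvalue is $\mu+O(\hbar^{3/2})$, and the third fact gives

$$\gamma-\Big(\frac{2\pi\varrho_*}\hbar-\frac\Theta2\Big)=\frac{2\pi}\hbar\big[(1-\eta_j)(\varrho_1-\varrho_*)+o(1)\big].\tag{24}$$

At $\hbar=\hbar_1$ some $j$ has $\eta_j\ge1/2-o(1)$, and $j=(2\omega+o(1))/\hbar_1$. At $\hbar=\hbar_1/2$ the $j$th eigenvalue lies a fixed distance below $G_*$, so $\eta_j=o(1)$. Now decrease $\hbar$ from $\hbar_1$ until $\eta_j$ first equals $1/4$. The left side of (24) changes continuously by at least $c/\hbar_1$, and so takes every value modulo $2\pi$, as claimed.

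In summary, the geometric phases of exact cyclic states of a nonlinear driven system obey Berry's rule with the nonadiabatic Hannay angle, and have a complete expansion in $\hbar$. The statement covers Diophantine tori and elliptic orbits in any dimension, for all periods outside a set of measure $\hbar^N$. It contains the harmonic oscillator formula as the case in which all corrections vanish. The existence of the cyclic states rests on slow heating, which we have proved for polynomial anharmonic oscillators and for drives of bounded range. States in the chaotic region, which have no Hannay angle of this kind, are not covered.

---

[1] M. V. Berry, Proc. R. Soc. London A **392**, 45 (1984).

[2] J. H. Hannay, J. Phys. A **18**, 221 (1985).

[3] M. V. Berry, J. Phys. A **18**, 15 (1985).

[4] J. Asch, Commun. Math. Phys. **127**, 637 (1990).

[5] K. F. Siburg, arXiv:2611.13702.

[6] Y. Aharonov and J. Anandan, Phys. Rev. Lett. **58**, 1593 (1987).

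[7] M. V. Berry and J. H. Hannay, J. Phys. A **21**, L325 (1988).

[8] P. M. Schindler and M. Bukov, arXiv:2410.07029; C. Martín-Fernández, G. Platero, and S. Kohler, arXiv:2609.31052.

[9] Y. C. Ge and M. S. Child, Phys. Rev. Lett. **78**, 2507 (1997).

[10] J. Liu, B. Hu, and B. Li, arXiv:cond-mat/9808084; arXiv:quant-ph/9806076.

[11] D.-Y. Song, Phys. Rev. Lett. **85**, 1141 (2000); Q.-G. Lin, arXiv:quant-ph/0402159.

[12] I. I. Satija and R. Balakrishnan, arXiv:nlin/0403008.

[13] H. P. Breuer and M. Holthaus, Ann. Phys. (N.Y.) **211**, 249 (1991).

[14] J. V. Ralston, Commun. Math. Phys. **51**, 219 (1976); Y. Colin de Verdière, Invent. Math. **43**, 15 (1977); G. Popov, Ann. Henri Poincaré **1**, 249 (2000).

[15] D. W. Hone, R. Ketzmerick, and W. Kohn, Phys. Rev. A **56**, 4045 (1997).

[16] J. Asch and A. Knauf, arXiv:math-ph/9812006; A. Hassell, Ann. Math. **171**, 605 (2010); S. Gomes and A. Hassell, arXiv:1811.11346.

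[17] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge University Press, 1999).

[18] J. S. Howland, Math. Ann. **207**, 315 (1974).

[19] A. G. Fainshtein, N. L. Manakov, and L. P. Rapoport, J. Phys. B **11**, 2561 (1978).

[20] M. Hitrik and J. Sjöstrand, Ann. Henri Poincaré **5**, 1 (2004); arXiv:math/0302297.

[21] F. Germinet and A. Klein, Duke Math. J. **124**, 309 (2004).

[22] D. Bambusi, B. Grébert, A. Maspero, and D. Robert, arXiv:1706.09708.

[23] M. I. Dykman and M. V. Fistul, Phys. Rev. B **71**, 140508 (2005).

[24] B. Helffer and D. Robert, Ann. Inst. H. Poincaré Phys. Théor. **41**, 291 (1984).
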